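\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Lifting properties of quantum endpoint maps]{Lifting properties of quantum endpoint maps and applications to the trap-free conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two Hermitian $N\times N$ matrices $H_0,H_1$, we study the \emph{endpoint map} of the Schr\"odinger equation $i\dot U=(H_0+u(t)H_1)U$, which sends a scalar control $u$ to the propagator $U(T)$.

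In the first part we give a second order condition under which, for large $T$, a continuous local cross-section of this map passes through every control, singular or not. We deduce a lifting property for paths of propagators.

In the second part we verify the condition for all pairs $(H_0,H_1)$ outside an explicit proper algebraic subset. This proves, for every $N$, the generic \emph{trap-free conjecture} of quantum control: beyond a time which depends only on the system, every local maximum of a transition probability, of an expectation value or of a gate fidelity is a global one. No bound on the controls is assumed. The proof combines a blow-up analysis of singular controls with a fixed point lemma for pencils of linear vector fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The endpoint map of a quantum system}
A closed quantum system with $N\geq 2$ levels, driven by one external field $u$, evolves by $i\dot U=(H_0+u(t)H_1)U$. Removing the traces of $H_0$ and $H_1$ only changes a global phase. We therefore set $A=-iH_0$, $B=-iH_1$, assume that they belong to $\g=\mathfrak{su}(N)$, and consider on $G=SU(N)$ the equation
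\begin{equation}\label{eq:system}
\dot U=(A+u(t)B)U,\qquad U(0)=1 .
\end{equation}
Its \emph{endpoint map} is
\[
F:L^1([0,T])\to G,\qquad F(u)=U(T).
\]
The basic task of quantum control is to maximize $J=\Phi\circ F$, where the objective $\Phi$ is one of the functions
\begin{equation}\label{eq:objectives}
\Phi(U)=\tr(U\rho U^*O)\qquad\textrm{or}\qquad \Phi(U)=|\tr(\Gamma^*U)|^2 .
\end{equation}
Here $\rho$ and $O$ are Hermitian (a state and an observable) and $\Gamma$ is unitary (a target gate). When $\rho$ and $O$ are rank one projections, $\Phi$ is a transition probability.

A \emph{trap} is a local maximum of $J$ at which $J<\max_G\Phi$. The \emph{trap-free conjecture}, which goes back to Rabitz, Hsieh and Rosenthal \cite{RHR}, predicts that a typical system has no traps, provided that $T$ is large and the controls are unconstrained.

On $G$ the functions \eqref{eq:objectives} have no local maxima other than the global ones, so there is no trap at a control where $F$ is a submersion. The whole problem lies in the remaining controls, called \emph{singular} (see \cite{WLDHR}). They cannot be removed by perturbing the system: for example, if $N\geq3$ then every constant control is singular, whatever $A$, $B$ and $T$ are.

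\begin{remark}[Earlier work]
The case $N=2$ was proved by Pechen and Il'in \cite{PI1,PI2}. For special systems with more levels, Pechen and Tannor \cite{PT} found controls which look like traps up to second order, Volkov and Pechen \cite{VP} found examples of higher order, and de Fouquieres and Schirmer \cite{dFS} found true traps. Russell, Rabitz and Wu \cite{RRW} proposed a transversality argument for almost every system; it was contested by Zhdanov \cite{Zhdanov}, and we do not use it. We know of no complete proof of the conjecture for any $N\geq 3$.
\end{remark}

\subsection{Lifting properties of the endpoint map}
Our starting point is the way singular curves are handled by Lerario and Mondino \cite{LM} in sub-riemannian geometry. There too the endpoint map is not a submersion. However, small commutator motions give a \emph{continuous cross-section}, constructed by Boarotto and Lerario \cite{BL}, and by attaching it to a curve one can make the endpoint follow any prescribed motion, even if the curve is singular. In \cite{LM} this yields a Hurewicz fibration, and then closed geodesics. For our problem a cross-section through a control is exactly what is needed, because it turns any nearby improvement of $\Phi$ into a nearby improvement of $J$.

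The construction of \cite{BL,LM} needs the controlled vector fields to be bracket generating on their own; the related fibration theorem of Dominy and Rabitz \cite{DR} is also for systems with several controls. In \eqref{eq:system} there is a single controlled field, the drift cannot be reversed, and the time is fixed. We will instead build the commutators \emph{inside} the given trajectory, out of pieces which are far apart in time. This works under the following algebraic condition.

Set $\g_\C=\mathfrak{sl}(N,\C)$ and $C=[B,A]$, and for $X\in\g_\C$ let
\[
V_X=\spn_\C\{\ad_X^kC\,|\,k\geq 0\}.
\]
The bracket of two subspaces denotes the span of the brackets of their elements.

\begin{defi}\label{def:nonres}
The pair $(A,B)$ is \emph{nonresonant} if:
\begin{enumerate}
\item[(N1)] $\C B+V_B+[A,V_B]=\g_\C$;
\item[(N2)] $\C B+V_X+[V_X,V_X]=\g_\C$ for all $X=\alpha A+\beta B$ with $(\alpha,\beta)\in\C^2\setminus\{0\}$.
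\end{enumerate}
\end{defi}

All pairs outside a proper real algebraic subset are nonresonant, and the same is true among the pairs with $H_0,H_1$ real symmetric (Proposition \ref{prop:generic}). In particular the nonresonant pairs form an open dense set of full measure.

\begin{thmi}[Cross-sections through every control]
If $(A,B)$ is nonresonant, there is $T_0$ with the following property. For every $T\geq T_0$ and every $u\in L^1([0,T])$, the map $F$ has a continuous right inverse, defined near $F(u)$, which sends $F(u)$ to $u$. It differs from $u$ by elements of a finite dimensional subspace of $C^\infty_c((0,T))$. In particular $F$ is an open map.
\end{thmi}

On bounded sets of controls these cross-sections have a uniform size. Using several of them in succession we can lift long paths.

\begin{thmi}[Path lifting]
Let $(A,B)$ be nonresonant and $M,\ell,\epsilon>0$. If $T$ is large enough and $\|u\|_\infty\leq M$, then every path $\gamma$ in $G$ of length at most $\ell$ starting at $F(u)$ has a continuous lift $s\mapsto u_s$, with $u_0=u$, $F(u_s)=\gamma(s)$ and $\|u_s-u\|_\infty\leq\epsilon$.
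\end{thmi}

\subsection{The second variation at a singular control}
At a singular control some direction $\mu\in\g$ is missed to first order. The second order displacement in this direction is the sum of two terms. One is an area, measured by the skew form $\omega(X,Y)=\langle\mu,[X,Y]\rangle$. The other is a local term, which dominates for short times and may have the wrong sign.

Suppose that on many time intervals we can produce first order displacements close to two fixed vectors $e,f$ with $\omega(e,f)>0$. Moving for a time $k$ along each of $f,e,-f,-e$ then encloses an area of order $k^2$, while the local term is of order $k$. By compactness, the recurrence of $e$ and $f$ follows from the pigeonhole principle. The real difficulty is to bound $\omega(e,f)$ from below for \emph{all} singular controls, which may be arbitrarily large and irregular.

We do this in two steps. A blow-up argument reduces the question to excluding a limiting curve along which $\omega$ degenerates identically. Such a curve defines a curve of subspaces of $\g_\C$, and we show, by Bott's vanishing argument \cite{Bott,BB}, that its Zariski closure contains a subspace invariant under some $\alpha A+\beta B$. This contradicts (N2), and it is the reason why complex coefficients appear in that condition.

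\subsection{Absence of traps}
Local maxima of $J$ may be taken in any normed space of controls which lies between $C_c^\infty((0,T))$ and $L^1([0,T])$, for instance $L^2$ or $L^\infty$.

\begin{thmi}[The trap-free conjecture holds for generic systems]
Let $N\geq2$ and let $(A,B)$ be nonresonant. There is $T_0=T_0(A,B)$ such that for all $T\geq T_0$ none of the objectives \eqref{eq:objectives} has a trap.
\end{thmi}

Neither the exceptional set of systems nor the time $T_0$ depends on the state, the observable or the gate. We also show that the critical points of $J$ which do not come from critical points of $\Phi$ are saddles, with a number of ascending directions growing at least linearly in $T$.

\begin{remark}
The time $T_0$ comes from a compactness argument and we have no estimate for it. We make no claim on resonant systems, nor on maxima created by a constraint on the amplitude of the control. Unlike \cite{LM}, we lift single paths and not arbitrary homotopies.
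\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:general} applies to any pair $(A,B)$. There we formulate the second order condition (Definition \ref{def:indef}) and derive from it the cross-sections (Theorem \ref{thm:section}), path lifting (Corollary \ref{cor:lift}) and the consequences for $J$ (Corollary \ref{cor:traps}). Section \ref{sec:nonres} deals with nonresonant pairs. Their genericity is proved in Section \ref{sec:generic}, the fixed point lemma in Section \ref{sec:bott} and the blow-up estimate in Section \ref{sec:blowup}. The commutators are assembled in Section \ref{sec:comm}, and the three theorems above are collected in Theorem \ref{thm:main}.

\section{General theory}\label{sec:general}

\subsection{Expansion of the endpoint map}
Let $n=\dim\g$. We use the $\Ad$-invariant scalar product $\langle X,Y\rangle=-\tr(XY)$, its complex bilinear extension to $\g_\C$, and the associated bi-invariant metric on $G$. Given a control $u$ with trajectory $U$, set
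\[
b(t)=\Ad(U(t)^{-1})B,\qquad c(t)=\Ad(U(t)^{-1})C .
\]
By \eqref{eq:system} we have $\dot b=c$, so $b$ is of class $C^1$.

For $v\in L^1$ we can write $F(u+v)=F(u)R(T)$, where $\dot R=v\,b\,R$ and $R(0)=1$. Since $|b(t)|=|B|$, the Dyson series of $R$ shows that
\[
\Psi_u(v)=\log\big(F(u)^{-1}F(u+v)\big)\in\g
\]
is analytic on a ball around $0\in L^1$, and that the radius of this ball and the bounds on each derivative can be chosen independent of $u$. The expansion of $\Psi_u$ is
\begin{equation}\label{eq:expansion}
\Psi_u(v)=L_uv+Q_u(v)+O(\|v\|_{1}^3),
\end{equation}
where, with $x(t)=\int_0^t v\,b$,
\[
L_uv=x(T),\qquad Q_u(v)=\frac12\int_0^T[\dot x,x]\,dt .
\]
The image of $L_u$ is the span of $b([0,T])$, and it does not change if $v$ is restricted to $C_c^\infty((0,T))$.

\subsection{Closed variations}
We call $v\in C^\infty_c((0,T))$ a \emph{closed variation} of $u$ if $L_uv=0$. If a closed variation is supported in an interval, then $x$ vanishes outside that interval. Hence, for closed variations $v_j$ supported in pairwise disjoint intervals,
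\begin{equation}\label{eq:additive}
Q_u\Big(\sum_j a_jv_j\Big)=\sum_j a_j^2\,Q_u(v_j).
\end{equation}
Closed variations will replace the commutator motions of \cite{BL,LM}. The following condition says that there are enough of them.

\begin{defi}\label{def:indef}
Let $\tau>0$. The pair $(A,B)$ is \emph{$\tau$-indefinite} if the following holds for all $T$ and all $u\in L^1([0,T])$. Whenever $I\subset[0,T]$ is a closed interval of length $\tau$ and $\mu\in\g\setminus\{0\}$ is orthogonal to $b(I)$, there is a closed variation $v$, supported in the interior of $I$, such that $\langle\mu,Q_u(v)\rangle>0$.
\end{defi}

\subsection{Continuous cross-sections}
The passage from second order information to openness is classical, see \cite[Chapter 20]{AS} and the power series method in \cite[Chapter 8]{Coron}; second order cross-sections at sub-riemannian singular curves of corank one are built in \cite{ABL}. We need a version which is uniform in the control and allows any corank. Its proof uses the following result, in which $\operatorname{pos}$ denotes the set of finite nonnegative combinations.

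\begin{prop}[B\'ar\'any \cite{Barany}]\label{prop:barany}
Let $S_1,\ldots,S_d\subset\R^d$ and let $z\in\operatorname{pos}S_j$ for every $j$. Then there are $z_j\in S_j$ such that $z\in\operatorname{pos}\{z_1,\ldots,z_d\}$.
\end{prop}

\begin{thm}\label{thm:section}
Let $(A,B)$ be $\tau$-indefinite and $T\geq n(n+1)^2\tau$. For every $u\in L^1([0,T])$ there are $\delta,K>0$, a finite dimensional space $\mathcal E\subset C^\infty_c((0,T))$ and a continuous map $\sigma:\{Z\in\g\,|\,|Z|\leq\delta\}\to\mathcal E$ such that
\[
F(u+\sigma(Z))=F(u)\exp Z,\qquad \|\sigma(Z)\|_\infty\leq K|Z|^{1/2}.
\]
For fixed $T$ and $M$, the same $\delta$ and $K$ work for all $u$ with $\|u\|_\infty\leq M$.
\end{thm}

\begin{proof}
We prove the following claim: if the trajectories of controls $u_k$ converge uniformly to the trajectory of $u$, then along a subsequence the conclusion holds for $u_k$, with $\delta$ and $K$ independent of $k$.

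The claim implies the theorem. For the first assertion take $u_k=u$. If the second failed, there would be controls with $\|u_k\|_\infty\leq M$ for which $\delta=1/k$ and $K=k$ do not work. A subsequence converges weakly-$*$ to some $u$, and by the Arzel\`a--Ascoli theorem and the integral form of \eqref{eq:system} the trajectories converge uniformly to that of $u$. This contradicts the claim.

\emph{Step 1: choice of the variations.} Let $V=\operatorname{im}L_u$, $d=\dim V^\perp$, and let $\pi$ be the orthogonal projection onto $V^\perp$. Choose $p=d(d+1)$ disjoint open intervals $I_j\subset(0,T)$ of length $(n+1)\tau$. (If $d=0$ there is nothing to choose.)

Fix $j$ and a unit vector $\mu\in V^\perp$. By Definition \ref{def:indef} and \eqref{eq:additive}, the form $\langle\mu,Q_u\rangle$ is positive definite on an $(n+1)$-dimensional space of closed variations supported in $I_j$. The same space works for all nearby $\mu$. By compactness of the unit sphere, some finite dimensional $\mathcal E_j\subset C_c^\infty(I_j)$ contains such a space for every $\mu$.

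The subspaces $\mathcal E_j\cap\ker L_{u_k}$ have codimension at most $n$ in $\mathcal E_j$. Along a subsequence they converge to a subspace $\mathcal K_j$ of codimension at most $n$. For every unit $\mu\in V^\perp$ the form $\langle\mu,Q_u\rangle$ thus takes a positive value on $\mathcal K_j$. A convex cone contained in no closed half-space is the whole space, so
\[
\operatorname{pos}\pi Q_u(\mathcal K_j)=V^\perp .
\]
Take $d+1$ vectors whose positive hull is $V^\perp$, and apply Proposition \ref{prop:barany} to each of them, using $d$ new indices $j$ each time. We obtain $v_j\in\mathcal K_j$ such that $\operatorname{pos}\{\pi Q_u(v_j)\}_{j}=V^\perp$. Choose $v_j^k\in\mathcal E_j\cap\ker L_{u_k}$ with $v_j^k\to v_j$. Choose also $w_1,\ldots,w_{n-d}\in C^\infty_c((0,T))$ whose images under $L_u$ form a basis of $V$.

\emph{Step 2: the model map.} Consider the linear maps
\[
D_k:\R^p\times\R^{n-d}\to\g,\qquad D_k(\alpha,\beta)=\sum_j\alpha_jQ_{u_k}(v_j^k)+\sum_i\beta_iL_{u_k}w_i .
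\]
They converge to the map $D$ defined in the same way by $u$ and the $v_j$, and $D$ is onto. Since $-\sum_j\pi Q_u(v_j)$ is a nonnegative combination of the $\pi Q_u(v_j)$, the kernel of $D$ contains a vector $\nu$ whose first $p$ coordinates are positive. For large $k$ the maps $D_k$ have uniformly bounded right inverses $R_k$, and the vectors $\nu_k=\nu-R_kD_k\nu\in\ker D_k$ converge to $\nu$. For $Y\in\g$ put
\[
(\alpha(Y),\beta(Y))=\nu_k+R_kY .
\]
There is $\epsilon_1>0$ such that all $\alpha_j(Y)$ are bounded below by a positive constant when $|Y|\leq\epsilon_1$ and $k$ is large.

\emph{Step 3: correction of the remainder.} Define
\[
v^k(\epsilon,Y)=\epsilon\sum_j\sqrt{\alpha_j(Y)}\,v_j^k+\epsilon^2\sum_i\beta_i(Y)\,w_i .
\]
By \eqref{eq:expansion} and \eqref{eq:additive}, for small $|\epsilon|$ we have
\[
\Psi_{u_k}\big(v^k(\epsilon,Y)\big)=\epsilon^2\big(Y+\epsilon\, h_k(\epsilon,Y)\big),
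\]
where the $C^1$ norm of $h_k$ is bounded independently of $k$. Hence there is $\epsilon_0>0$, independent of $k$, such that for $|\epsilon|\leq\epsilon_0$ and $|Z'|\leq\epsilon_0$ the map $Y\mapsto Z'-\epsilon h_k(\epsilon,Y)$ is a $\frac12$-contraction of the ball $\{|Y|\leq\epsilon_1\}$. Its fixed point $Y_k(\epsilon,Z')$ is continuous in $(\epsilon,Z')$. For $0<|Z|\leq\epsilon_0^3$ set
\[
\epsilon=\Big(\frac{|Z|}{\epsilon_0}\Big)^{1/2},\qquad Z'=\epsilon_0\frac{Z}{|Z|},\qquad \sigma_k(Z)=v^k\big(\epsilon,Y_k(\epsilon,Z')\big),
\]
and let $\sigma_k(0)=0$. Then $\Psi_{u_k}(\sigma_k(Z))=\epsilon^2Z'=Z$ and $\|\sigma_k(Z)\|_\infty\leq K|Z|^{1/2}$, with $K$ independent of $k$. The last bound also gives continuity at $0$.
\end{proof}

\begin{remark}
Some lower bound on $T$ is necessary. Let $N=2$ and let $A,B$ be orthonormal. The curve $b$ runs on the unit sphere of $\g$ with speed $|C|$ whatever the control is, and for $u=0$ it follows a great circle. If $|C|T<\pi$, no control can move $b(T)=\Ad(F(u)^{-1})B$ farther from $B$ than $u=0$ does, so $F$ is not open at $0$.
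\end{remark}

\subsection{The path lifting property}

\begin{cor}\label{cor:lift}
Let $(A,B)$ be $\tau$-indefinite and $M,\ell,\epsilon>0$. There is $T_1$ such that the following holds for $T\geq T_1$ and $\|u\|_\infty\leq M$. For every path $\gamma:[0,1]\to G$ of length at most $\ell$ with $\gamma(0)=F(u)$ there is a path $s\mapsto u_s$, continuous in $L^\infty$, with $u_0=u$, $F(u_s)=\gamma(s)$ and $\|u_s-u\|_\infty\leq\epsilon$.
\end{cor}

\begin{proof}
Let $\delta,K$ be the uniform constants of Theorem \ref{thm:section} for the bound $M$ and the time $T'=n(n+1)^2\tau$. Decrease $\delta$ so that $K\delta^{1/2}\leq\epsilon$ and $\delta$ is smaller than the injectivity radius of $G$. Let $q=\lceil\ell/\delta\rceil$ and $T_1=qT'$, and cut $\gamma$ into $q$ arcs of length at most $\delta$.

We lift the $j$-th arc by changing the control only on $[(j-1)T',jT']$, where it still equals $u$. The endpoint has the form $g_1Pg_2$, where $P$ is the propagator over this interval and $g_1,g_2$ are not affected by the change. We need $P$ to follow the path $g_1^{-1}\gamma(s)g_2^{-1}$. By bi-invariance this path stays within distance $\delta$ of the initial value of $P$, so Theorem \ref{thm:section} lifts it. The changes made for different $j$ have disjoint supports, which gives the bound on $u_s-u$.
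\end{proof}

\subsection{Critical points of the objective}
We include the short proof of a standard fact.

\begin{lemma}\label{lem:kinematic}
Every local maximum on $G$ of a function \eqref{eq:objectives} is a global maximum.
\end{lemma}

\begin{proof}
Both functions are unchanged when $U$ is multiplied by a phase, so we may work on $U(N)$.

At a local maximum of the first one, $U\rho U^*$ commutes with $O$. Let $\rho_i$ and $o_i$ be their eigenvalues in a common orthonormal eigenbasis. A rotation by an angle $s$ in the plane $(i,j)$ changes $\Phi$ by $-(\rho_i-\rho_j)(o_i-o_j)\sin^2s$. So the two lists of eigenvalues are ordered in the same way, and this determines $\Phi(U)$. All local maxima therefore have the same value.

At a local maximum of the second one, choose the phase so that $\tr(\Gamma^*U)\geq0$. Then $\Gamma^*U$ is a local maximum of $\operatorname{Re}\tr$ on $U(N)$. Varying its eigenvalues one at a time gives $\Gamma^*U=1$.
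\end{proof}

\begin{cor}\label{cor:traps}
Let $(A,B)$ be $\tau$-indefinite, $T\geq n(n+1)^2\tau$, and let $\Phi:G\to\R$ be smooth.
\begin{enumerate}
\item If $u$ is a local maximum of $J=\Phi\circ F$, then $F(u)$ is a local maximum of $\Phi$. In particular the objectives \eqref{eq:objectives} have no traps.
\item If $u$ is a critical point of $J$ and $d_{F(u)}\Phi\neq0$, then the positive and the negative index of the Hessian of $J$ at $u$ are both at least $\lfloor T/\tau\rfloor$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Since $\mathcal E$ is finite dimensional, $\sigma(Z)\to0$ in every norm as $Z\to0$. For small $Z$ we get $\Phi(F(u)\exp Z)=J(u+\sigma(Z))\leq J(u)$. Now apply Lemma \ref{lem:kinematic}.

(2) Define $\mu\neq0$ by $\langle\mu,Z\rangle=\frac{d}{ds}\big|_{s=0}\Phi(F(u)\exp sZ)$. As $u$ is critical, $\mu$ is orthogonal to $b([0,T])$. For a closed variation $v$, \eqref{eq:expansion} gives
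\[
J(u+sv)=J(u)+s^2\langle\mu,Q_u(v)\rangle+O(s^3).
\]
Apply Definition \ref{def:indef} to $\pm\mu$ on $\lfloor T/\tau\rfloor$ consecutive intervals and use \eqref{eq:additive}.
\end{proof}

\begin{remark}
For a transition probability $\Phi(U)=|\psi_1^*U\psi_0|^2$ more can be said. Rotating $U\psi_0$ towards the line of $\psi_1$ gives a path in $G$ of length at most $\pi$ along which $\Phi$ increases to $1$. By Corollary \ref{cor:lift}, for large $T$ every control bounded by $M$ is joined to a control with $J=1$ by a path along which $J$ never decreases, and the control changes by at most $\epsilon$.
\end{remark}

\section{Nonresonant systems}\label{sec:nonres}
We now show that nonresonant pairs are generic, and that each of them is $\tau$-indefinite for some $\tau$.

\subsection{Genericity}\label{sec:generic}

\begin{prop}\label{prop:generic}
The pairs which are not nonresonant form a proper real algebraic subset of $\g\times\g$. This subset does not contain all the pairs with $H_0,H_1$ real symmetric.
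\end{prop}

\begin{proof}
Conditions (N1) and (N2) make sense for $(A,B)\in\g_\C\times\g_\C$. They are maximal rank conditions, and (N2) is imposed on a family parametrized by the complete variety $\mathbb{CP}^1$. So both are Zariski open. Let $\mathcal S$ be the space of traceless complex symmetric matrices. Since $\g$ is a real form of $\g_\C$ and $\g\cap\mathcal S$ is a real form of $\mathcal S$, it is enough to show that each condition holds somewhere on $\mathcal S\times\mathcal S$.

We write $E_{ij}$ for the matrix units. We use repeatedly that an $\ad_X$-invariant subspace contains the components of its elements in the generalized eigenspaces of $\ad_X$.

For (N1), take $B$ diagonal with pairwise distinct differences $B_{ii}-B_{jj}$, $i\neq j$, and $A$ with nonzero off-diagonal entries. Then $V_B$ contains all $E_{ij}$ with $i\neq j$, and the diagonal part of $[A,E_{ij}]$ is $A_{ji}(E_{jj}-E_{ii})$.

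For (N2) with $N=2$, take the Pauli matrices $A=\sigma_z$, $B=\sigma_x$. Then $V_X$ contains $\sigma_y$ and $\alpha\sigma_x-\beta\sigma_z$, whose bracket is a nonzero multiple of $\alpha\sigma_z+\beta\sigma_x$. Together with $B$ these span $\g_\C$.

Let now $N\geq3$. For $X,Y\in\mathcal S$ put $V=\spn\{\ad_X^kY\,|\,k\geq1\}$, and let $\mathcal B\subset\mathcal S\times\mathcal S$ be the algebraic set where $V+[V,V]\neq\g_\C$. If $(A,B)$ violates (N2), then either $(B,A)\in\mathcal B$, or $(A,B)=(X-\beta Y,Y)$ with $(X,Y)\in\mathcal B$ and $\beta\in\C$. So it suffices to prove that $\mathcal B$ has codimension at least $2$.

In the space $\{\sum\lambda_i=0\}$ of spectra consider the hyperplanes $\lambda_i-\lambda_j=\lambda_k-\lambda_l$, where $i\neq j$, $k\neq l$ and $(i,j)\neq(k,l)$. Up to renumbering they are of three types:
\[
\textrm{(a) }\lambda_1=\lambda_2,\qquad \textrm{(b) }\lambda_1-\lambda_2=\lambda_2-\lambda_3,\qquad \textrm{(c) }\lambda_1-\lambda_2=\lambda_3-\lambda_4 .
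\]
Similar complex symmetric matrices are conjugate under $O(N,\C)$, see \cite[Chapter XI]{Gantmacher}, so each spectrum accounts for finitely many orbits in $\mathcal S$. Moreover $\dim\mathcal S=N-1+\dim O(N,\C)$. Hence the matrices $X$ whose spectrum lies on two of the hyperplanes have codimension at least $2$. So do the diagonalizable $X$ with a multiple eigenvalue, since their stabilizers have positive dimension. We discard these $X$, and examine the fibre $\mathcal B_X=\{Y\,|\,(X,Y)\in\mathcal B\}$ over the others.

If the spectrum lies on no hyperplane, we may take $X$ diagonal. Then $V$ is spanned by the $E_{ij}$ with $i\neq j$ and $Y_{ij}\neq0$. If at most one entry of $Y$ above the diagonal vanishes, then $V+[V,V]=\g_\C$, because $N\geq3$. So $\mathcal B_X$ has codimension at least $2$.

The remaining $X$ lie on a hypersurface, and for each of them we only need one $Y\notin\mathcal B_X$. Their spectrum lies on exactly one hyperplane.

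\emph{Type \textup{(a)}.} In a Jordan basis, $X$ is a diagonal matrix plus $E_{12}$. Each off-diagonal entry of $Y$ in this basis is a nonzero linear function of $Y\in\mathcal S$, so we can choose $Y$ with all these entries nonzero. For $k\geq3$ the planes $\spn\{E_{1k},E_{2k}\}$ and $\spn\{E_{k1},E_{k2}\}$ are generalized eigenspaces of $\ad_X$ with nonzero eigenvalues. The components of $Y$ in them are cyclic vectors, since $Y_{2k}\neq0$ and $Y_{k1}\neq 0$. Thus $V$ contains $E_{ik}$ and $E_{ki}$ for all $k\geq3$ and $i\neq k$, and $V+[V,V]=\g_\C$.

For types (b) and (c) take $X$ diagonal, and let the entries of $Y$ above the diagonal be positive and distinct. Then $V$ and $V+[V,V]$ are closed under transposition.

\emph{Type \textup{(b)}.} The space $V$ contains $P=Y_{12}E_{12}+Y_{23}E_{23}$ and all $E_{ij}$, $i<j$, which do not appear in $P$. Together with $[E_{13},P^t]=Y_{23}E_{12}-Y_{12}E_{23}$ this gives all off-diagonal matrix units. The brackets $[E_{13},E_{31}]$ and
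\[
[P,P^t]=Y_{12}^2(E_{11}-E_{22})+Y_{23}^2(E_{22}-E_{33})
\]
are independent. Together with $[E_{1k},E_{k1}]$, $k\geq4$, they span the traceless diagonal matrices.

\emph{Type \textup{(c)}.} The space $V$ contains $P=Y_{12}E_{12}+Y_{34}E_{34}$, $P'=Y_{13}E_{13}+Y_{24}E_{24}$ and all $E_{ij}$, $i<j$, which appear in neither. The brackets
\[
[E_{32},P']=Y_{24}E_{34}-Y_{13}E_{12},\qquad [E_{23},P]=Y_{34}E_{24}-Y_{12}E_{13}
\]
supply the missing off-diagonal units. The brackets $[E_{14},E_{41}]$, $[E_{23},E_{32}]$ and
\[
[P,P^t]=Y_{12}^2(E_{11}-E_{22})+Y_{34}^2(E_{33}-E_{44})
\]
are independent. Together with $[E_{1k},E_{k1}]$, $k\geq5$, they span the traceless diagonal matrices.
\end{proof}

\subsection{A fixed point lemma for pencils}\label{sec:bott}
A linear operator on a complex vector space $E$ induces a holomorphic vector field on $\mathbb P(E)$, whose zeros are its eigenlines. If this field is tangent to a projective variety, it has a zero there. In the next lemma the field is allowed to vary from point to point within a pencil. The proof is Bott's argument for the vanishing of characteristic numbers \cite{Bott,BB}.

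\begin{lemma}\label{lem:bott}
Let $X_1,X_2$ be linear operators on a finite dimensional complex space $E$, and let $\mathcal Y\subset\mathbb P(E)$ be an irreducible projective variety. Assume that at each smooth point of $\mathcal Y$ there is $(\alpha,\beta)\in\C^2\setminus\{0\}$ such that the field induced by $\alpha X_1+\beta X_2$ is tangent to $\mathcal Y$ at that point. Then $\mathcal Y$ contains an eigenline of $\alpha X_1+\beta X_2$ for some $(\alpha,\beta)\neq0$.
\end{lemma}

\begin{proof}
Let $e=\dim\mathcal Y$. The case $e=0$ is clear. Let $e\geq 1$ and suppose the conclusion false. Then $\mathcal Y$ lies in the open set $\Omega$ of the points $[z]$ for which $z,X_1z,X_2z$ are linearly independent.

Fix a Hermitian product $(\cdot,\cdot)$ on $E$, linear in the first variable. For $[z]\in\Omega$ let $z'\neq0$ be the component of $z$ orthogonal to $X_1z$ and $X_2z$. On the cone over $\Omega$ consider the smooth $(1,0)$-forms
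\[
\eta_z(w)=\frac{(w,z')}{(z,z')},\qquad \eta^0_z(w)=\frac{(w,z)}{(z,z)} .
\]
Both are $\C^*$-invariant and take the value $1$ at $w=z$. So $\eta-\eta^0$ is the pull-back of a smooth $(1,0)$-form $\chi$ on $\Omega$. Since $\eta^0=\partial\log|z|^2$, the form $\bar\partial\eta^0$ is the pull-back of a nonzero constant multiple $\Theta_0$ of the Fubini--Study form. Thus $\bar\partial\eta$ is the pull-back of $\Theta=\Theta_0+\bar\partial\chi$.

The fields $z\mapsto X_iz$ are holomorphic and $\eta$ vanishes on them, so
\[
\iota_{X_i}\bar\partial\eta=-\bar\partial(\iota_{X_i}\eta)=0 .
\]
Therefore the contraction of $\Theta$ with the induced fields is zero. At each smooth point of $\mathcal Y$ some combination of these fields is a nonzero tangent vector. Hence the top degree form $\Theta^e$ vanishes on the smooth part of $\mathcal Y$.

On the other hand $\Theta^e-\Theta_0^e=\bar\partial\psi$, where $\psi=\chi\wedge\sum_{j=0}^{e-1}\Theta^j\wedge\Theta_0^{e-1-j}$. The form $\psi$ has type $(e,e-1)$, so $\bar\partial\psi=d\psi$ on the smooth part of $\mathcal Y$. By Stokes' theorem for analytic varieties \cite[Chapter 0, Section 2]{GH}, the differential of a form which is smooth near $\mathcal Y$ has zero integral over $\mathcal Y$. It follows that $\int_{\mathcal Y}\Theta_0^e=0$. This is absurd, because that integral is a nonzero multiple of the volume of $\mathcal Y$.
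\end{proof}

From now on $(A,B)$ is nonresonant. We use the Goh transformation (see \cite[Chapter 20]{AS}), which replaces the control by a primitive $\theta$. For $\theta\in\R$ put
\[
A_\theta=\Ad(e^{-\theta B})A,\qquad C_\theta=\Ad(e^{-\theta B})C .
\]
If $\dot\theta=u$ and $U=e^{\theta B}W$, then
\begin{equation}\label{eq:goh}
\dot W=A_\theta W,\qquad b=\Ad(W^{-1})B,\qquad c=\Ad(W^{-1})C_\theta .
\end{equation}
Let $\m=V_B\cap\g$ be the real span of the $\ad_B^kC$. It is invariant under the closure $\mathbb T$ of the group $\{e^{\theta B}\}$. By analyticity, the vectors $C_\theta$ span $\m$ when $\theta$ ranges over any nondegenerate interval.

For $d\geq1$ consider the following Zariski closed subset of the Grassmannian:
\[
\mathcal Z_d=\big\{V\in\operatorname{Gr}_d(\g_\C)\,\big|\,C\in V,\ \ \C B+V+[V,V]\neq\g_\C\big\}.
\]
By (N2), no element of $\mathcal Z_d$ contains a space $V_{\alpha A+\beta B}$ with $(\alpha,\beta)\neq0$.

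\begin{prop}\label{prop:rigid}
Let $I_0$ be a nondegenerate interval, $\theta:I_0\to\R$ a continuous function and $r\geq0$. Let $W:I_0\to G$ solve $W'=rA_\theta W$, and put $U=e^{\theta B}W$. Assume that there is a subspace $V$ with $\Ad(U(s))V\in\mathcal Z_d$ for all $s\in I_0$. Then $r=0$ and $\theta$ is constant.
\end{prop}

\begin{proof}
Suppose $r>0$. Let $p(s)=\Ad(U(s))V$, regarded as a curve in $\mathbb P(\bigwedge^d\g_\C)$, and let $\mathcal Y\subset\mathcal Z_d$ be an irreducible component of its Zariski closure. The points $p(s)$ which are smooth points of $\mathcal Y$ and lie on no other component are Zariski dense in $\mathcal Y$. Fix one of them. By continuity $p(s+h)\in\mathcal Y$ for small $h$. Writing $\Delta=\theta(s+h)-\theta(s)$, we have
\[
U(s+h)U(s)^{-1}=e^{\Delta B}\big(1+rhA+o(h)\big)=1+rhA+\Delta B+o(|h|+|\Delta|).
\]
Along some sequence $h\to0$ the vectors $(rh,\Delta)/(r|h|+|\Delta|)$ converge to some $(\alpha,\beta)\neq0$. Passing to the limit in the secants, we see that the field induced by $\alpha A+\beta B$ is tangent to $\mathcal Y$ at $p(s)$.

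The linear dependence of the fields $A$ and $B$ modulo $T\mathcal Y$ is a Zariski closed condition on the smooth part of $\mathcal Y$, so it holds on all of it. Lemma \ref{lem:bott}, applied to the action of $A$ and $B$ on $\bigwedge^d\g_\C$, gives $V'\in\mathcal Y$ and $X=\alpha A+\beta B$, with $(\alpha,\beta)\neq 0$, such that $[X,V']\subset V'$. Since $C\in V'$, we get $V_X\subset V'$, a contradiction.

So $r=0$ and $W$ is constant. The space $\Ad(W)V$ contains all the vectors $C_{\theta(s)}$. If $\theta$ were not constant it would contain $V_B$, and so would $\Ad(U(s))V$. This is again a contradiction.
\end{proof}

\subsection{Blow-up of singular controls}\label{sec:blowup}
In this subsection and the next, $u$ is a control, $I$ is a compact interval and $\mu\in\g$ is a unit vector orthogonal to $b(I)$. Since $\dot b=c$, the vector $\mu$ is also orthogonal to $c(I)$. We set
\[
\omega(X,Y)=\langle\mu,[X,Y]\rangle,\qquad m(t)=\Ad(W(t))\mu .
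\]
By \eqref{eq:goh} the curve $m$ is of class $C^1$, and on $I$ it satisfies
\begin{equation}\label{eq:m}
\dot m=[A_\theta,m],\qquad \langle m,B\rangle=0,\qquad\langle m,C_\theta\rangle=0 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\m$; it commutes with $\Ad(\mathbb T)$. The last equation in \eqref{eq:m} constrains $\theta$ only when $\Pi m\neq0$. Accordingly, the natural time scale near $t$ is
\[
r(t)=|\Pi m(t)|=|\Pi\Ad(U(t))\mu|\in[0,1].
\]
By (N1), a nonzero vector orthogonal to $B$ and $\m$ is not orthogonal to $[A,\m]$. So there is $a>0$ such that
\begin{equation}\label{eq:a}
|\Pi[A,X]|\geq a|X|\quad\textrm{for all $X\in\g$ orthogonal to $B$ and $\m$.}
\end{equation}
Put $\Lambda=4/a$ and $P_t=[t-\Lambda r(t),t+\Lambda r(t)]$. We call $P_t$ a \emph{window} if
\[
r(t)>0,\qquad P_t\subset I,\qquad r\leq 2r(t)\ \textrm{ on }P_t .
\]
Windows have length at most $2\Lambda$. They may be very short, but a standard point-picking argument shows that they fill a fixed fraction of $I$.

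\begin{lemma}\label{lem:cover}
If $|I|>4\Lambda$, there are finitely many disjoint windows with total length at least $(|I|-4\Lambda)/4$.
\end{lemma}

\begin{proof}
At a zero of $r$, \eqref{eq:m} and \eqref{eq:a} give $|\Pi\dot m|=|\Pi[A,\Ad(e^{\theta B})m]|\geq a$. Hence $r$ has finitely many zeros in $I$.

Let $t_0\in I$ be at distance at least $2\Lambda$ from $\partial I$, with $r(t_0)>0$. As long as $P_{t_i}$ is not a window, choose $t_{i+1}\in P_{t_i}$ with $r(t_{i+1})>2r(t_i)$. This is possible because, by induction,
\[
|t_i-t_0|\leq\Lambda\sum_{j<i}r(t_j)<\Lambda r(t_i)\leq\Lambda,
\]
so that $P_{t_i}\subset I$. The process stops since $r\leq1$, and the same inequality shows that $t_0$ is interior to the resulting window.

The interiors of the windows thus cover a set of measure $|I|-4\Lambda$. Finitely many of them cover a compact subset with three quarters of this measure. The finite Vitali covering lemma, which loses a factor $3$, concludes the proof.
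\end{proof}

The following is the main estimate of the paper.

\begin{prop}\label{prop:twist}
There is $\kappa>0$, depending only on $A$ and $B$, with the following property. On every window $P$ there are measurable functions $y_P,z_P:P\to[-1,1]$ such that the averages
\[
e_P=\frac1{|P|}\int_Py_P\,c\,dt,\qquad f_P=\frac1{|P|}\int_Pz_P\,c\,dt
\]
satisfy $\omega(e_P,f_P)\geq\kappa$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of controls, unit vectors $\mu_k$ and windows $P_{t_k}$ for which the supremum of $|\omega_k(e_P,f_P)|$, over all choices of the two functions, tends to zero.

\emph{Step 1: rescaling.} Replace $U_k$ by $U_k(t_k+\cdot)\,U_k(t_k)^{-1}$ and $\mu_k$ by $\Ad(U_k(t_k))\mu_k$. This conjugates $b$, $c$ and $\mu_k$ by the same element, so we may assume $t_k=0$ and $U_k(0)=1$. We choose the primitive with $\theta_k(0)=0$. Let $r_k$ be the value of $r$ at $0$, use the variable $s=t/r_k\in[-\Lambda,\Lambda]$, and set $\xi_k=\Pi m_k/r_k$. By \eqref{eq:goh} and \eqref{eq:m},
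\begin{equation}\label{eq:rescaled}
W_k'=r_kA_{\theta_k}W_k,\qquad \xi_k'=\Pi[A_{\theta_k},m_k],\qquad\langle\xi_k,C_{\theta_k}\rangle=0 .
\end{equation}
Also $|\xi_k(0)|=1$ and $|\xi_k|\leq2$. The curves $W_k$ and $\xi_k$ are uniformly Lipschitz. Passing to a subsequence, $r_k\to r\geq0$, $\mu_k\to\mu$, and $W_k\to W$, $\xi_k\to\xi$ uniformly. Let $I_0$ be the component of $\{\xi\neq0\}$ which contains $0$.

\emph{Step 2: the $\theta_k$ are equicontinuous on compact subintervals of $I_0$.} If not, there are $\epsilon>0$ and, along a subsequence, intervals shrinking to a point $s_*\in I_0$ on which $\theta_k$ takes all the values of some interval $[a_k,a_k+\epsilon]$. We may assume $e^{-a_kB}\to g\in\mathbb T$. The last equation in \eqref{eq:rescaled} then gives
\[
\langle\xi(s_*),\Ad(g)C_\vartheta\rangle=0\quad\textrm{for all }\vartheta\in[0,\epsilon].
\]
These vectors span $\m$, so $\xi(s_*)=0$, which is false. After passing to a further subsequence, $\theta_k$ therefore converges locally uniformly on $I_0$ to a continuous function $\theta$ with $\theta(0)=0$.

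\emph{Step 3: the limit is trivial.} On $I_0$ we have $W'=rA_\theta W$, and $c_k$ converges locally uniformly to $c=\Ad(W^{-1})C_\theta$. Testing with indicator functions of compact subintervals of $I_0$, our assumption gives
\[
\langle\mu,[c(s),c(s')]\rangle=0\quad\textrm{for all }s,s'\in I_0 .
\]
Let $V$ be the complex span of $c(I_0)$, $d=\dim V$ and $U=e^{\theta B}W$. The vector $\mu$ is orthogonal to $V$, to $[V,V]$ and to $\Ad(U(s)^{-1})B$. Moreover $\Ad(U(s))c(s)=C$. Hence $\Ad(U(s))V\in\mathcal Z_d$ for all $s\in I_0$, and Proposition \ref{prop:rigid} gives $r=0$ and $\theta\equiv0$.

\emph{Step 4: contradiction with the choice of the window.} Since $r=0$, the curves $m_k$ converge uniformly to $\mu$, which is orthogonal to $B$ and $\m$. By \eqref{eq:rescaled} and \eqref{eq:a}, on $I_0$ we have
\[
\xi(s)=\xi(0)+s\,\Pi[A,\mu],\qquad |\Pi[A,\mu]|\geq a .
\]
This affine function has at most one zero, and $\xi$ vanishes at every endpoint of $I_0$ which does not belong to $I_0$. So $I_0$ contains $\Lambda$ or $-\Lambda$. At that point $|\xi|\geq\Lambda a-1=3$, contradicting $|\xi|\leq2$.
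\end{proof}

\subsection{Long commutators and the absence of traps}\label{sec:comm}

\begin{thm}\label{thm:indef}
Every nonresonant pair is $\tau$-indefinite for some $\tau>0$.
\end{thm}

\begin{proof}
Let $u$, $I$ and $\mu$ be as above. We look for a variation $v=\dot y$, with $y$ smooth and supported in the interior of $I$. Integration by parts gives $x=yb-\zeta$, where $\zeta(t)=\int_0^ty\,c$. So $v$ is closed exactly when
\[
\mathsf d(y):=\int_I y\,c\,dt=0 .
\]
Moreover $\omega(\dot x,x)=-\dot y\,\omega(b,\zeta)$, and a second integration by parts gives $2\langle\mu,Q_u(v)\rangle=q(y)$, where
\[
q(y)=\int_I y^2\,\omega(b,c)\,dt+\iint_{s<t}y(t)y(s)\,\omega(c(t),c(s))\,ds\,dt .
\]
Both $\mathsf d$ and $q$ are continuous on $L^2(I)$. Since $\ker\mathsf d$ has finite codimension, the smooth compactly supported elements of $\ker\mathsf d$ are dense in it. It is therefore enough to find $y\in L^2(I)$ with $\mathsf d(y)=0$ and $q(y)>0$. Note that if the supports of $y_1,y_2,\ldots$ follow one another in time, then
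\begin{equation}\label{eq:split}
q\Big(\sum_iy_i\Big)=\sum_iq(y_i)+\sum_{i>j}\omega\big(\mathsf d(y_i),\mathsf d(y_j)\big).
\end{equation}
Let $k\geq\max\{1,2\Lambda\}$ be a large number, to be fixed at the end. The constants in $O(\cdot)$ below depend only on $A$ and $B$.

\emph{Step 1: recurrence.} Partition the set $\{(e,f)\in\g\times\g\,|\,|e|,|f|\leq|C|\}$ into finitely many pieces of diameter at most $1/k$. Let $p(k)$ be their number, and assume that $I$ has length
\[
\tau=4\Lambda+32(n+1)k\,p(k).
\]
By Lemma \ref{lem:cover} there are disjoint windows $P$, of total length at least $8(n+1)k$, whose pairs $(e_P,f_P)$ lie in the same piece. Let $(e,f)$ be one of these pairs, so that $\omega(e,f)\geq\kappa$. Each window has length at most $k$. We can thus form $4(n+1)$ successive groups of these windows, each group having total length between $k$ and $2k$.

\emph{Step 2: one commutator.} Take four successive groups, of total lengths $\ell_1,\ldots,\ell_4$. On a window $P$ of the first, second, third or fourth group, define $y$ respectively as
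\[
\frac{k}{\ell_1}z_P,\qquad\frac{k}{\ell_2}y_P,\qquad-\frac{k}{\ell_3}z_P,\qquad-\frac{k}{\ell_4}y_P,
\]
and let $y=0$ elsewhere. Put $(g_1,g_2,g_3,g_4)=(f,e,-f,-e)$. For a window of the $i$-th group,
\[
\mathsf d(y\mathbf 1_P)=\frac{k|P|}{\ell_i}\big(g_i+O(1/k)\big),\qquad q(y\mathbf 1_P)=O(|P|),
\]
where we used $|y|\leq1$ and $|P|\leq2\Lambda$. In each group the weights $k|P|/\ell_i$ add up to $k$. Now $\sum_ig_i=0$, $\omega(g_i,g_i)=0$ and $\sum_{i>j}\omega(g_i,g_j)=2\omega(e,f)$. So \eqref{eq:split} yields
\begin{equation}\label{eq:comm}
\mathsf d(y)=O(1),\qquad q(y)=2k^2\omega(e,f)+O(k).
\end{equation}

\emph{Step 3: closing up.} Our groups provide $n+1$ functions $y^0,\ldots,y^n$ with successive supports, each satisfying \eqref{eq:comm}. As $\dim\g=n$, there are $\lambda_j\in\R$ with $\sum\lambda_j^2=1$ such that $y=\sum\lambda_jy^j$ has $\mathsf d(y)=0$. By \eqref{eq:split} and \eqref{eq:comm},
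\[
q(y)=\sum_j\lambda_j^2q(y^j)+O(1)\geq2\kappa k^2-O(k).
\]
This is positive for a suitable $k$ depending only on $A$ and $B$. With this choice $\tau$ also depends only on $A$ and $B$.
\end{proof}

We can now put the two parts of the paper together.

\begin{thm}\label{thm:main}
Let $N\geq2$ and let $(A,B)\in\g\times\g$ be nonresonant, as is the case outside a proper real algebraic subset. Then $(A,B)$ has the path lifting property of Corollary \ref{cor:lift}, and there is $T_0$ such that for every $T\geq T_0$:
\begin{enumerate}
\item $F$ is onto, and it has a continuous local cross-section through every control $u\in L^1([0,T])$;
\item for each objective \eqref{eq:objectives}, every local maximum $u$ of $J=\Phi\circ F$ satisfies $J(u)=\max_G\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Genericity is Proposition \ref{prop:generic}. By Theorem \ref{thm:indef} the pair is $\tau$-indefinite, so Theorem \ref{thm:section} and Corollaries \ref{cor:lift} and \ref{cor:traps} apply. Let $T_0$ be the larger of $n(n+1)^2\tau$ and the time $T_1$ of Corollary \ref{cor:lift} for $M=\epsilon=1$ and $\ell=\operatorname{diam}G$. Lifting minimizing geodesics from $F(0)$ shows that $F$ is onto. The rest of (1) is Theorem \ref{thm:section}, and (2) is Corollary \ref{cor:traps}.
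\end{proof}

\end{document}
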